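\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\numberwithin{equation}{section}

\def\co{\colon\thinspace}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\oz}{\overline{z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bott}{B}
\DeclareMathOperator{\BB}{BB}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[$C^1$-invariance of the Bott class]{Transversely holomorphic
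foliations and the $C^1$-invariance of the Bott class}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Bott class of a transversely holomorphic foliation of
complex codimension one, on an arbitrary manifold, depends only on the
underlying cooriented foliation and is preserved by
$C^1$-diffeomorphisms. This frees the generalised Gau{\ss}--Bonnet
theorem of Geiges and Gonzalo from its hypotheses on the connection form,
the normal bundle, the dimension and compactness. It also shows that the
Baum--Bott index of every holomorphic foliation germ in the plane is a
$C^1$-invariant, up to complex conjugation. The theorem fails for
bi-Lipschitz homeomorphisms, even everywhere differentiable ones, and it
fails in higher codimension.
\end{abstract}

\maketitle

\section{Introduction}
A transversely holomorphic foliation of complex codimension one has a
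secondary characteristic class of degree three, introduced by
Bott~\cite{bott72}. Its definition uses the transverse holomorphic
structure, and one foliation may carry many such structures. Consider a
flow on a closed $3$-manifold defined by a complex $1$-form $\omega$ with
$\rmd\omega=\alpha\wedge\omega$. Geiges and
Gonzalo~\cite[Theorem~3.3]{gego16} showed that the choice of structure
does not matter if $\alpha$ can be taken purely imaginary; see also
\cite[Section~8]{geig20}. They call this a generalised Gau{\ss}--Bonnet
theorem, because for the unit tangent bundle of a surface it says that
the total curvature is independent of the metric. For the remaining flows
on $S^3$ they prove that the transverse holomorphic structure is unique.

In singularity theory the same class appears as the Baum--Bott
index~\cite{babo72}. Rosas~\cite{rosa22} proved that the Camacho--Sad
indices of a plane foliation germ are differentiable invariants, and he
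obtained the corresponding statement for the Baum--Bott index for certain
classes of germs. The real counterpart of the Bott class, the
Godbillon--Vey class, is a $C^1$-invariant by a theorem of
Raby~\cite{raby88}. The complex case has the additional difficulty that a
diffeomorphism need not respect the structure from which the class is
built.

In this paper we show that the Bott class is a $C^1$-invariant of the
cooriented foliation, with no assumption on the manifold or on the
foliation (Theorem~\ref{thm:main}). In particular, the condition on
$\alpha$ in the generalised Gau{\ss}--Bonnet theorem is superfluous
(Corollary~\ref{cor:GB}). Since open manifolds are allowed, we obtain the
$C^1$-invariance of the Baum--Bott index for all germs
(Corollary~\ref{cor:BB}). We also find that taut contact circles on $S^3$
are classified by the $C^1$-type of their common kernel foliation
(Corollary~\ref{cor:tcc}).

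The proof has two parts. In Section~\ref{section:qc} we join the two
structures by a quasiconformal deformation, of the kind studied by Ghys,
G\'omez-Mont and Saludes~\cite{ggs01}. We express the derivative of the
Bott class in terms of Schwarzian derivatives
(Proposition~\ref{prop:variation}). This is a version, for deformations
of low regularity, of a formula due to Maszczyk~\cite{masz99} and
Asuke~\cite{asuk09}; the latter also localised the derivative at the
Julia set.

The main new step is in Section~\ref{section:dynamics}, where we show
that the derivative vanishes when the Beltrami coefficient is continuous.
A $3$-cycle determines a flow along the leaves, and we treat the
conservative and the dissipative part of this flow separately. Ergodic
theory was applied to secondary classes by Hurder and
Katok~\cite{huka87}. The use of the Hopf decomposition and of rescaling
to study invariant line fields goes back to Sullivan~\cite{sull81}.

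Section~\ref{section:sharp} shows that the hypotheses which remain are
needed. The Bott class is known not to be a topological invariant, by
work of Guckenheimer~\cite{guck72}. We show that it is not a bi-Lipschitz
invariant, even for taut contact circles on $S^3$
(Proposition~\ref{prop:spiral}). On an open manifold, both its real and
its imaginary part can be changed by an everywhere differentiable
bi-Lipschitz homeomorphism (Proposition~\ref{prop:euler}). Finally, in
complex codimension three the class does depend on the transverse
holomorphic structure (Example~\ref{ex:codim}).

\section{The Bott class and the Gau{\ss}--Bonnet theorem}
Manifolds are smooth and without boundary. They need not be compact or
orientable. Except in Example~\ref{ex:codim}, foliations have complex
codimension one.

\subsection{The Bott class}
A \emph{transversely holomorphic foliation} $\FF$ on $M$ is given by
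smooth submersions $z_i\co U_i\to\C$ on the sets of an open cover, such
that near each point of $U_i\cap U_j$ we have $z_i=h_{ij}\circ z_j$ with
a local biholomorphism~$h_{ij}$. The cocycle $g_{ij}=h_{ij}'(z_j)$
defines the normal bundle~$L$. The forms $\rmd z_i=g_{ij}\,\rmd z_j$ make
up an $L$-valued $1$-form~$\omega$.

We write a connection on $L$ in a local frame as $\rmd-\alpha$, and refer
to it simply as~$\alpha$. The $2$-form $R=\rmd\alpha$ is globally
defined. We call $\alpha$ a \emph{Bott connection} if
$\rmd\omega=\alpha\wedge\omega$. In the frame where $\omega=\rmd z_j$
this means $\alpha=A\,\rmd z_j$ for some function~$A$. Then
$R=\rmd A\wedge\rmd z_j$, and so $R\wedge R=0$.

A connection with $R\wedge R=0$ on a trivial line bundle defines a class
$[\alpha\wedge\rmd\alpha]\in H^3(M;\C)$, which is independent of the
trivialisation. On an arbitrary line bundle, such a connection has a
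Cheeger--Simons class in $H^3(M;\C/4\pi^2\Z)$, which in the trivial case
is the reduction of the former class~\cite{chsi85}. Both classes are
natural under smooth maps. In both cases, passing from $\alpha$ to
another such connection $\alpha'$ adds the class of the closed form
\begin{equation}
\label{eqn:T}
T(\alpha,\alpha')=(\alpha'-\alpha)\wedge(R+R').
\end{equation}
For two Bott connections this form vanishes, since both factors are
multiples of~$\rmd z_j$.

\begin{defn}
The class of a Bott connection is the \emph{Bott class} $\Bott(\FF)$. If
$L$ is trivial and $M$ is a closed, oriented $3$-manifold, the number
$\int_M\alpha\wedge\rmd\alpha$ is the \emph{Bott invariant}.
\end{defn}

Replacing the $z_i$ by their complex conjugates reverses the
coorientation and conjugates the Bott class. We note for later use that
any three connections satisfy
\begin{equation}
\label{eqn:T-cocycle}
T(\alpha,\alpha'')=T(\alpha,\alpha')+T(\alpha',\alpha'')
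-\rmd\bigl((\alpha'-\alpha)\wedge(\alpha''-\alpha')\bigr).
\end{equation}

\subsection{The invariance theorem}
In the following theorem, the map is not assumed to be compatible with
the transverse holomorphic structures.

\begin{thm}
\label{thm:main}
Let $\FF,\FF'$ be transversely holomorphic foliations on manifolds
$M,M'$. Let $\Phi\co M\to M'$ be a $C^1$-map, transverse to $\FF'$, which
pulls back $\FF'$ to $\FF$ as a cooriented foliation. Then
\[ \Phi^*\Bott(\FF')=\Bott(\FF)\in H^3(M;\C/4\pi^2\Z).\]
If both normal bundles are trivial, the equality holds in $H^3(M;\C)$.
\end{thm}

The proof occupies the next two sections. The case where $\Phi$ is the
identity reads as follows.

\begin{cor}
\label{cor:GB}
All transverse holomorphic structures on a given cooriented foliation
have the same Bott class.\qed
\end{cor}

\begin{rem}
If $\alpha$ is purely imaginary, the Bott invariant is real, and the
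coorientation can be ignored. So the corollary contains
\cite[Theorem~3.3]{gego16}.
\end{rem}

\section{Quasiconformal deformations}
\label{section:qc}
Our coefficient groups are divisible, so it suffices to compare the two
classes on a given smooth integral $3$-cycle~$c$. Cover $c$ by finitely
many foliation boxes~$U_i$. We choose each of them relatively compact in
a larger box, which $\Phi$ maps into the domain of a transverse
coordinate $z_i'$ of~$\FF'$. From now on we replace $M$ by the union of
the~$U_i$, and we fix a subordinate smooth partition of unity~$(\chi_i)$.

By Poincar\'e duality there is a closed real form $\eta$ on $M$ with
compact support, twisted by the orientation bundle, such that
$\int_c\xi=\int_M\xi\wedge\eta$ for all closed smooth $3$-forms~$\xi$.

\begin{lem}
\label{lem:difference}
Let $\alpha,\alpha'$ be smooth Bott connections for $\FF,\FF'$. If $L$ is
identified with $\Phi^*L'$ by an isomorphism of class $C^1$, then
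$\langle\Phi^*\Bott(\FF')-\Bott(\FF),c\rangle$ is represented by
\[ \int_M T(\alpha,\Phi^*\alpha')\wedge\eta.\]
\end{lem}

\begin{proof}
The identification is a $C^1$ bundle map $L\to L'$ over~$\Phi$. If this
map is smooth, the claim follows from naturality and~(\ref{eqn:T}). In
general, approximate it in the $C^1$-topology by smooth bundle maps
homotopic to it. This does not affect the cohomology classes, and the
integrands converge uniformly.
\end{proof}

\subsection{The Beltrami coefficient}
We have $z_i'\circ\Phi=\varphi_i\circ z_i$, where $\varphi_i$ is an
orientation-preserving local $C^1$-diffeomorphism. Extend
$\mu_i=\overline{\partial}\varphi_i/\partial\varphi_i$ from the closure
of $z_i(U_i)$ to a continuous function on $\C$ with compact support and
$|\mu_i|<1$. Each $h=h_{ij}$ \emph{preserves} $\mu$, in the sense that
\begin{equation}
\label{eqn:mu}
\mu_j=(\mu_i\circ h)\,\overline{h'}/h'.
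\end{equation}

We use the following form of the Ahlfors--Bers theorem~\cite{ahbe60}.
There are an open disc $\Delta\supset[0,1]$ centred at $0$, an exponent
$p>2$, and quasiconformal homeomorphisms $f_i^t$ of $\C$, $t\in\Delta$,
with
\[ \overline{\partial}f_i^t=t\mu_i\,\partial f_i^t,\qquad
f_i^0=\mathrm{id},\]
such that $t\mapsto f_i^t$ is holomorphic with values in
$W^{1,p}_{\mathrm{loc}}(\C)\subset C^0(\C)$. Set
\[ w_i=w_i^t=f_i^t\circ z_i,\qquad
h_{ij}^t=f_i^t\circ h_{ij}\circ(f_j^t)^{-1}.\]
By (\ref{eqn:mu}), each $h_{ij}^t$ is a local biholomorphism. The
function $h_{ij}^t(w)$ is continuous in $(t,w)$, and hence so is its
$w$-derivative. Taking difference quotients in the identity
$h_{ij}^t\circ f_j^t=f_i^t\circ h_{ij}$, we see that it is also complex
differentiable in~$t$. So it is holomorphic in $(t,w)$. We write
$g_{ij}^t=(h_{ij}^t)'(w_j)$.

The $w_j$ need not be smooth, so we enlarge the algebra of forms. Call a
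form \emph{admissible} if locally it is the pull-back of a smooth form
under a map
\[ x\longmapsto\bigl(x,v(x),v_1(z_j(x)),\ldots,v_k(z_j(x))\bigr),\]
with $v$ of class $C^1$ and $v_l\in W^{1,p}_{\mathrm{loc}}(\C)$. The
differentials of the $v_l\circ z_j$ and of their conjugates lie in the
span of $\rmd z_j$ and $\rmd\oz_j$. A product of two of them is therefore
in $L^{p/2}_{\mathrm{loc}}$, and a product of three vanishes. When we
mollify $v$ and the~$v_l$, the pull-backs thus converge in
$L^1_{\mathrm{loc}}$. It follows that the pull-back commutes with the
distributional exterior derivative. So admissible forms obey the usual
rules of calculus, and $\int_M\rmd\xi\wedge\eta=0$ for every admissible
$2$-form~$\xi$. All forms in the rest of this section are admissible, as
are their $t$-derivatives, which exist in $L^1_{\mathrm{loc}}$.

\subsection{A family of Bott connections}
Let $\ell_{ij}=\log(g_{ij}^t/g_{ij})$ be the branch that is continuous in
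$t$ and vanishes for $t=0$. This is an additive cocycle. On $U_j$ put
\[ u_j=\sum_i\chi_i\ell_{ij},\qquad
\theta_j=-\sum_i\chi_i\,\rmd\log g_{ij}^t=A_j\,\rmd w_j,\]
where $A_j=-\sum_i\chi_i\,\bigl((h_{ij}^t)''/(h_{ij}^t)'\bigr)(w_j)$.
Then $u_i-u_j=-\ell_{ij}$ and $\theta_i-\theta_j=\rmd\log g_{ij}^t$. So
the forms
\[ \omega_j^t=\rme^{u_j}\,\rmd w_j,\qquad
\alpha_j^t=\rmd u_j+\theta_j\]
satisfy
\[ \omega_i^t=g_{ij}\,\omega_j^t,\qquad
\alpha_i^t=\alpha_j^t+\rmd\log g_{ij},\qquad
\rmd\omega_j^t=\alpha_j^t\wedge\omega_j^t.\]
They define an $L$-valued form $\omega^t$ and a connection $\alpha^t$ on
the fixed bundle~$L$. Observe that $\alpha^0$ is a smooth Bott connection
for~$\FF$. Set
\[ b(t)=\int_M T(\alpha^0,\alpha^t)\wedge\eta.\]

\begin{lem}
\label{lem:b}
We have $b(0)=0$, and $b(1)$ represents
$\langle\Phi^*\Bott(\FF')-\Bott(\FF),c\rangle$.
\end{lem}

\begin{proof}
The first claim is clear. The maps $f_j^1$ and $\varphi_j$ have the same
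Beltrami coefficient, so locally $w_j^1$ is a biholomorphic function of
$z_j'\circ\Phi$. In particular, $w_j$ and $u_j$ are of class $C^1$ for
$t=1$. Hence there is an isomorphism $L\to\Phi^*L'$ of class $C^1$ that
takes $\omega^1$ to $\Phi^*\omega'$. In the frame where
$\omega^1=\rmd w_j^1$, both $\alpha^1$ and $\Phi^*\alpha'$ are multiples
of $\rmd w_j^1$ by $C^1$-functions. So $T(\alpha^1,\Phi^*\alpha')=0$, and
we conclude with (\ref{eqn:T-cocycle}) and Lemma~\ref{lem:difference}.
\end{proof}

\subsection{The variation formula}
Write $\Sch h=(h''/h')'-\frac{1}{2}(h''/h')^2$ for the Schwarzian
derivative, and put
\[ P_j=\sum_i\chi_i\,(\Sch h_{ij}^t)(w_j).\]
This function is smooth along the leaves, and it is continuous on $U_j$
together with its leafwise derivatives. The chain rule for the Schwarzian
gives
\begin{equation}
\label{eqn:P}
P_j=(g_{ij}^t)^2P_i+(\Sch h_{ij}^t)(w_j).
\end{equation}

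\begin{prop}
\label{prop:variation}
For $t\in\Delta$ we have
\[ b'(t)=-2\int_M\bigl(\mu_j\,(\partial f_j^t)^2\bigr)(z_j)\;
\rmd P_j\wedge\rmd z_j\wedge\rmd\oz_j\wedge\eta,\]
where the integrand does not depend on~$j$.
\end{prop}

\begin{proof}
We drop the superscript $t$ and denote $t$-derivatives by a dot. The
derivative of $T(\alpha^0,\alpha)$ is
$2\dot{\alpha}\wedge R-\rmd\bigl((\alpha-\alpha^0)\wedge
\dot{\alpha}\bigr)$, so
\[ b'(t)=2\int_M\dot{\alpha}\wedge R\wedge\eta.\]
Differentiating $\rmd\omega=\alpha\wedge\omega$, we obtain the identity
of $L$-valued forms
\begin{equation}
\label{eqn:dot}
\rmd\dot{\omega}-\alpha\wedge\dot{\omega}=\dot{\alpha}\wedge\omega.
\end{equation}
Now fix $t$ and pass to the frame where $\omega=\rmd w_j$. In this frame
$\alpha=A_j\,\rmd w_j$ and
$\dot{\omega}=\dot{u}_j\,\rmd w_j+\rmd\dot{w}_j$. The form
\[ \beta_j=\rmd A_j+\bigl(P_j+\tfrac{1}{2}A_j^2\bigr)\,\rmd w_j\]
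satisfies
\[ \beta_j\wedge\omega=R,\qquad
\rmd\beta_j+\alpha\wedge\beta_j=\rmd P_j\wedge\rmd w_j.\]
With $h=h_{ij}^t$ and $N=h''/h'$ we have $h'A_i=A_j+N$, and hence
\[ h'\,\rmd A_i=\rmd A_j+\bigl(N'-(A_j+N)N\bigr)\,\rmd w_j.\]
Together with (\ref{eqn:P}) this yields $h'\beta_i=\beta_j$. So the
$\beta_j$ define an $L^*$-valued form~$\beta$, and
$\beta\wedge\dot{\omega}$ is a global $2$-form. By~(\ref{eqn:dot}),
\begin{align*}
\rmd(\beta\wedge\dot{\omega})
 &=(\rmd\beta+\alpha\wedge\beta)\wedge\dot{\omega}
   -\beta\wedge\dot{\alpha}\wedge\omega\\
 &=\rmd P_j\wedge\rmd w_j\wedge\rmd\dot{w}_j+\dot{\alpha}\wedge R.
\end{align*}
Finally, $f=f_j^t$ satisfies $\overline{\partial}f=t\mu_j\partial f$ and
$\overline{\partial}\dot{f}=\mu_j\partial f+t\mu_j\partial\dot{f}$. Thus
$\rmd f\wedge\rmd\dot{f}=\mu_j(\partial f)^2\,\rmd z\wedge\rmd\oz$, and
the formula follows.
\end{proof}

\section{Dynamics along the leaves}
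\label{section:dynamics}
We fix $t\in[0,1]$ and write $f_j=f_j^t$. Our aim is to show that
$b'(t)=0$.

\subsection{The flow associated with a cycle}
Choose a positive smooth density $\rmd V$ on $M$ and a smooth transverse
area form $\nu=\frac{\rmi}{2}\kappa_j\,\rmd z_j\wedge\rmd\oz_j$, where
$\kappa_j>0$. Define a smooth vector field $Y$ by
\[ \iota_Y\rmd V=\nu\wedge\eta.\]
Then $\xi\wedge\nu\wedge\eta=\xi(Y)\,\rmd V$ for every $1$-form~$\xi$.
Taking $\xi=\rmd z_j$, we see that $Y$ is tangent to~$\FF$. Its flow
$\phi_s$ is complete and preserves the compact set
$K=\operatorname{supp}\eta$. On $U_j$ the vector field $Y$ preserves the
density $\kappa_j^{-1}\rmd V$, since
$\rmd z_j\wedge\rmd\oz_j\wedge\eta$ is closed.

The Jacobian $J_j$ of $f_j$ is locally integrable and positive almost
everywhere. On $U_j$ we define a measure and a bounded measurable
function by
\[ m_j=J_j(z_j)\,\kappa_j^{-1}\rmd V,\qquad
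q_j=\frac{\mu_j\,(\partial f_j)^2}{J_j}(z_j).\]
Both are invariant under the local flow. With $g=g_{ij}^t$, the chain
rule and (\ref{eqn:mu}) give
\begin{equation}
\label{eqn:mq}
m_i=|g|^2m_j,\qquad q_i=q_j\,g/\overline{g}\quad\text{a.e.}
\end{equation}

Cover $K$ by compact sets $K_i\subset U_i$, and choose a Borel function
$x\mapsto i(x)$ on $K$ with $x\in K_{i(x)}$. A symbol without a chart
index refers, at the point~$x$, to the chart~$i(x)$. In this way we
obtain a finite measure $m$ on $K$ and bounded functions $q$, $P$
and~$YP$. We also write $\mu(x)=\mu_{i(x)}(z_{i(x)}(x))$.
Proposition~\ref{prop:variation} becomes
\begin{equation}
\label{eqn:b-prime}
b'(t)=4\rmi\int_K q\cdot YP\,\rmd m.
\end{equation}

For $x\in K$, let $h_s$ be the holonomy germ of $\FF$ along the orbit
segment from $x$ to $\phi_s(x)$, written in the coordinates $z_{i(x)}$
and $z_{i(\phi_s(x))}$. Let $\hat{h}_s$ be the same germ in the
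corresponding $w$-coordinates. Both germs are holomorphic. Put
\[ \lambda_s(x)=|\hat{h}_s'|,\qquad
Q_s(x)=P(\phi_s(x))\,(\hat{h}_s')^2+\Sch\hat{h}_s,\]
with the derivatives taken at $w_{i(x)}(x)$. By (\ref{eqn:mq}),
\[ \phi_s^*m=\lambda_s^2\,m,\qquad
(q\circ\phi_s)\,\lambda_s^2=q\cdot(\hat{h}_s')^2.\]
By (\ref{eqn:P}), the number $Q_s(x)$ does not depend on the chart used
at $\phi_s(x)$. Its $s$-derivative is therefore
$(YP)(\phi_s(x))\,(\hat{h}_s')^2$. So for almost every $x$ we have
\[ \bigl((q\cdot YP)\circ\phi_s\bigr)\,\lambda_s^2=
q\,\frac{\rmd}{\rmd s}Q_s.\]
We integrate this over $s$ and use~(\ref{eqn:b-prime}). It follows that
the function $\gamma=q\,(Q_1-Q_0)$ is integrable and satisfies
\begin{equation}
\label{eqn:gamma}
b'(t)=4\rmi\int_K\gamma\,\rmd m,\qquad
\sum_{k=l}^{n-1}(\gamma\circ\phi_k)\,\lambda_k^2=q\,(Q_n-Q_l)
\quad\text{a.e.}
\end{equation}
for all integers $l<n$.

\subsection{Distortion of the holonomy}
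Here the continuity of $\mu$ enters. Fix a point $x\in K$ with
$\mu(x)\neq0$. For $n\in\Z$ let $\mu^{(n)}$ and $f^{(n)}$ stand for
$\mu_i$ and $f_i$ with $i=i(\phi_n(x))$. Let $\zeta_n$ and
$\hat{\zeta}_n=f^{(n)}(\zeta_n)$ be the $z$- and the $w$-coordinate of
$\phi_n(x)$. These points stay in a bounded set, and
$\hat{h}_n\circ f^{(0)}=f^{(n)}\circ h_n$. Write $\Lambda_n$ for the
maximum of $\lambda_k(x)$ over the integers $k$ from $0$ to~$n$, and
$D(\zeta,r)$ for the open disc of radius $r$ about~$\zeta$.

\begin{lem}
\label{lem:discs}
There is a $\delta>0$ such that, for every $n\in\Z$, the germ $\hat{h}_n$
extends univalently to $D(\hat{\zeta}_0,\delta/\Lambda_n)$, and $h_n$
extends to a univalent map preserving $\mu$ on the preimage of this disc
under~$f^{(0)}$. Moreover, $Q_n(x)=O(\Lambda_n^2)$.
\end{lem}

\begin{proof}
By symmetry we may assume $n\geq0$. By compactness there is a $\rho>0$
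such that the holonomy maps from $\phi_k(x)$ to $\phi_{k+1}(x)$ are
univalent on $D(\zeta_k,\rho)$, preserve $\mu$ there, and have a common
Lipschitz constant. The number $|\mu^{(k)}(\zeta_k)|=|\mu(x)|$ is
positive and independent of~$k$. As the finitely many $\mu_i$ are
uniformly continuous, we may shrink $\rho$ so that
\begin{equation}
\label{eqn:arg}
\mu^{(k)}\neq0\quad\text{and}\quad
\bigl|\arg\bigl(\mu^{(k)}/\mu^{(k)}(\zeta_k)\bigr)\bigr|<\pi/4
\quad\text{on $D(\zeta_k,\rho)$}
\end{equation}
for all~$k$. Choose $\rho_1\in(0,\rho)$ such that each of these holonomy
maps sends $D(\zeta_k,\rho_1)$ into $D(\zeta_{k+1},\rho)$. Set
\[ r=\frac{\rho_1}{3\max_{0\leq k\leq n}|h_k'(\zeta_0)|},\qquad
D=D(\zeta_0,r).\]

We claim that, for $0\leq k\leq n$, the map $h_k$ is univalent on~$D$,
preserves~$\mu$, and has image in $D(\zeta_k,\rho_1)$. This is clear for
$k=0$. If it holds for $k-1$, then $h_k$ is univalent on~$D$,
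preserves~$\mu$, and has image in $D(\zeta_k,\rho)$. By (\ref{eqn:mu})
and (\ref{eqn:arg}), the function $(h_k'/h_k'(\zeta_0))^2$ has positive
real part on~$D$. By the Schwarz lemma, its modulus at distance $sr$ from
$\zeta_0$ is at most $(1+s)/(1-s)$. So on $D$ we have
\[ |h_k-\zeta_k|\leq r\,|h_k'(\zeta_0)|
\int_0^1\sqrt{\frac{1+s}{1-s}}\;\rmd s
=\Bigl(1+\frac{\pi}{2}\Bigr)\,r\,|h_k'(\zeta_0)|<\rho_1.\]
This proves the claim. In particular, $\hat{h}_n$ is holomorphic and
univalent on $f^{(0)}(D)$.

Now let $k$ be an index where the maximum in the definition of $r$ is
attained. By Koebe's $1/4$-theorem, $h_k(D)$ contains
$D(\zeta_k,\rho_1/12)$. The image of this disc under $f^{(k)}$ contains
$D(\hat{\zeta}_k,4\delta)$ for some $\delta>0$ independent of $k$
and~$n$, because the $f_i^{-1}$ are uniformly continuous on bounded sets.
Koebe's theorem, applied to $\hat{h}_k^{-1}$ on the latter disc, gives
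\[ f^{(0)}(D)\supset D\bigl(\hat{\zeta}_0,\delta/\lambda_k(x)\bigr)
\supset D(\hat{\zeta}_0,\delta/\Lambda_n).\]

The Schwarzian derivative of a univalent function on the unit disc has
modulus at most $6$ at the centre, see~\cite{pomm75}. Hence
$|\Sch\hat{h}_n(\hat{\zeta}_0)|\leq6\Lambda_n^2/\delta^2$. Since $P$ is
bounded, the last statement follows.
\end{proof}

The next lemma says that an orbit which is transversely contracted in
both time directions sees the same projective structure at its two ends.

\begin{lem}
\label{lem:ends}
If $\lambda_n(x)\to0$ for $|n|\to\infty$, then $Q_n(x)-Q_{-n}(x)\to0$.
\end{lem}

\begin{proof}
The $\Lambda_n$ are bounded. By Lemma~\ref{lem:discs}, all the
$\hat{h}_n$ are univalent on one disc $\hat{D}$ about $\hat{\zeta}_0$,
and all the $h_n$ are univalent and preserve $\mu$ on
$D_0=(f^{(0)})^{-1}(\hat{D})$. With $\eps_n=h_n'(\zeta_0)$, the
normalised univalent maps
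\[ G_n=\frac{h_n-\zeta_n}{\eps_n},\qquad
\hat{G}_n=\frac{\hat{h}_n-\hat{\zeta}_n}{\hat{h}_n'(\hat{\zeta}_0)}\]
form normal families. All limits below are taken for $|n|\to\infty$ and
are locally uniform. We have $\hat{h}_n-\hat{\zeta}_n\to0$, hence
$h_n-\zeta_n\to0$, and so $\eps_n\to0$. By (\ref{eqn:mu}) and uniform
continuity,
\[ \tilde{\mu}_n(\xi):=\mu^{(n)}(\zeta_n+\eps_n\xi)\,
\overline{\eps}_n/\eps_n\longrightarrow\mu(x)\quad\text{on $\C$}.\]

Consider a subsequence along which $G_n\to G$ and
$\hat{G}_n\to\hat{G}$. Equation (\ref{eqn:mu}) can be written as
$\mu^{(0)}=(\tilde{\mu}_n\circ G_n)\,\overline{G_n'}/G_n'$, and in the
limit we get
\[ \mu^{(0)}=\mu(x)\,\overline{G'}/G'\quad\text{on $D_0$}.\]
The derivatives of two solutions of this equation have a real, and hence
constant, quotient. Since $G(\zeta_0)=0$ and $G'(\zeta_0)=1$, the map $G$
does not depend on the subsequence.

To identify $\hat{G}$, observe that
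$\hat{G}_n\circ f^{(0)}=F_n\circ G_n$, where
\[ F_n(\xi)=\frac{f^{(n)}(\zeta_n+\eps_n\xi)-\hat{\zeta}_n}
{\hat{h}_n'(\hat{\zeta}_0)}.\]
This is a quasiconformal homeomorphism of $\C$ that fixes $0$ and has
Beltrami coefficient $t\tilde{\mu}_n$. Uniformly quasiconformal
homeomorphisms of $\C$ fixing $0$ and $1$ converge, if their Beltrami
coefficients converge almost everywhere, to the normalised solution for
the limit coefficient~\cite{ahbe60}. Thus
\[ \frac{F_n(\xi)}{F_n(1)}\longrightarrow
\frac{\xi+t\mu(x)\overline{\xi}}{1+t\mu(x)}.\]
Evaluating $\hat{G}_n\circ f^{(0)}=F_n\circ G_n$ at a point other
than~$\zeta_0$, we see that $F_n(1)$ has a finite non-zero limit along
our subsequence. So $\hat{G}\circ f^{(0)}$ is a constant multiple of
$G+t\mu(x)\overline{G}$, and the constant is determined by
$\hat{G}'(\hat{\zeta}_0)=1$.

Hence $\hat{G}$ does not depend on the subsequence either, and
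$\hat{G}_n\to\hat{G}$ for $n\to+\infty$ as well as for $n\to-\infty$. In
both directions $Q_n(x)$ converges to $\Sch\hat{G}(\hat{\zeta}_0)$.
\end{proof}

\subsection{The Hopf decomposition}
The map $\phi_1$ is an invertible non-singular transformation of the
finite measure space $(K,m)$, and its iterates have the Radon--Nikodym
derivatives~$\lambda_n^2$. We need the following classical facts, see
\cite[Chapters 1 and~2]{aaro97}. Up to a null set, $K$ is the disjoint
union of two invariant sets $K_{\mathrm{d}}$ and~$K_{\mathrm{c}}$. The
dissipative part $K_{\mathrm{d}}$ is the disjoint union of the sets
$\phi_n(W)$, $n\in\Z$, for some measurable set~$W$. Almost everywhere on
the conservative part $K_{\mathrm{c}}$ we have
\[ \sigma_n:=\lambda_0^2+\cdots+\lambda_{n-1}^2\longrightarrow\infty,\]
and for $v\in L^1(m)$ the ergodic theorem of Hurewicz gives
\begin{equation}
\label{eqn:hurewicz}
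\frac{1}{\sigma_n}\sum_{k=0}^{n-1}(v\circ\phi_k)\,\lambda_k^2
\longrightarrow\mathbb{E}(v)\quad\text{a.e.\ on $K_{\mathrm{c}}$}.
\end{equation}
Here $\mathbb{E}$ denotes the conditional expectation with respect to the
invariant sets.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:b} and (\ref{eqn:gamma}), it suffices to show that
$\int_K\gamma\,\rmd m=0$ for each $t\in[0,1]$. Notice that $q$ vanishes
where $\mu$ does, and that the two preceding lemmas apply at all other
points.

We have $\int_W\sum_{n\in\Z}\lambda_n^2\,\rmd m=m(K_{\mathrm{d}})<\infty$.
So $\lambda_n\to0$ for $|n|\to\infty$ almost everywhere on~$W$. With
(\ref{eqn:gamma}) and Lemma~\ref{lem:ends} we find
\[ \int_{K_{\mathrm{d}}}\gamma\,\rmd m=
\int_W\sum_{k\in\Z}(\gamma\circ\phi_k)\,\lambda_k^2\,\rmd m=
\int_W\lim_{n\to\infty}q\,(Q_n-Q_{-n})\,\rmd m=0.\]

On $K_{\mathrm{c}}$ we first apply (\ref{eqn:hurewicz}) to
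$v=\lambda_1^2-1$. The integral of $v$ over an invariant set $E$ is
$m(\phi_1(E))-m(E)=0$, so $\mathbb{E}(v)=0$. The sum in
(\ref{eqn:hurewicz}) telescopes to $\lambda_n^2-1$. Hence
$\lambda_n^2/\sigma_n\to0$. Since $\sigma_n$ increases to infinity, this
implies $\Lambda_n^2/\sigma_n\to0$ almost everywhere
on~$K_{\mathrm{c}}$. Now we apply (\ref{eqn:hurewicz}) to~$\gamma$. By
(\ref{eqn:gamma}) and Lemma~\ref{lem:discs},
\[ \mathbb{E}(\gamma)=\lim_{n\to\infty}\frac{q\,(Q_n-Q_0)}{\sigma_n}=0
\quad\text{a.e.\ on $K_{\mathrm{c}}$}.\]
So the integral of $\gamma$ over $K_{\mathrm{c}}$ vanishes as well.
\end{proof}

\section{Rigidity results}
Let $\GG$ be a germ of a holomorphic foliation with an isolated
singularity at $0\in\C^2$. On a punctured ball it is transversely
holomorphic, with trivial normal bundle. Its \emph{Baum--Bott index} is
\[ \BB(\GG)=-\frac{1}{4\pi^2}\int_{S^3_{\eps}}\alpha\wedge\rmd\alpha,\]
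where $S^3_{\eps}$ is a small sphere. If $\GG$ is generated by
$X=X_1\partial_x+X_2\partial_y$, this number is the Grothendieck residue
of $(\operatorname{div}X)^2\,\rmd x\wedge\rmd y/X_1X_2$, see
\cite[Chapter~3]{brun15}.

\begin{cor}
\label{cor:BB}
Let $\Phi$ be a germ of an orientation-preserving homeomorphism of
$(\C^2,0)$ that sends $\GG$ to $\GG'$ and is a $C^1$-diffeomorphism
outside the origin. Then $\BB(\GG')=\BB(\GG)$ if $\Phi$ preserves the
orientation of the leaves, and $\BB(\GG')=\overline{\BB(\GG)}$ otherwise.
\end{cor}

\begin{proof}
The cycle $\Phi(S^3_{\eps})$ is homologous to a small sphere in the
punctured ball. Apply Theorem~\ref{thm:main}, in the second case to the
conjugate transverse structure of~$\GG$.
\end{proof}

A \emph{taut contact circle} is a pair of contact forms
$\omega_1,\omega_2$ on a $3$-manifold such that
$\omega=\omega_1+\rmi\omega_2$ satisfies $\omega\wedge\rmd\omega=0$. A
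\emph{homothety} multiplies $\omega$ by a nowhere zero real function and
by a constant of modulus one. We quote the following facts from
\cite[Sections 4 and~6]{gego16}. Up to homothety and
orientation-preserving diffeomorphism, the taut contact circles on
$S^3\subset\C^2$ that induce the standard orientation are
\begin{align*}
\omega^a&=az_1\,\rmd z_2-(1-a)z_2\,\rmd z_1,&&0<\re a<1,\\
\omega_{(n)}&=nz_1\,\rmd z_2-z_2\,\rmd z_1+z_2^n\,\rmd z_2,&&n=1,2,\ldots,
\end{align*}
with $\omega^a$ equivalent to $\omega^{1-a}$. Their Bott invariants are
$-4\pi^2/a(1-a)$ and $-4\pi^2(n+1)^2/n$, respectively. The common kernel
foliation has at least two closed leaves in the first family, and exactly
one in the second. The following corollary is proved in \cite{gego16} for
smooth diffeomorphisms.

\begin{cor}
\label{cor:tcc}
If the cooriented common kernel foliations of two such taut contact
circles correspond under an orientation-preserving $C^1$-diffeomorphism,
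then the contact circles agree up to homothety and an
orientation-preserving smooth diffeomorphism.
\end{cor}

\begin{proof}
The number of closed leaves determines the family. The Bott invariants
agree by Theorem~\ref{thm:main}, and they determine $\{a,1-a\}$ or~$n$.
\end{proof}

\section{Counterexamples}
\label{section:sharp}

\subsection{Bi-Lipschitz maps of the $3$-sphere}
For $\tau\in\C\setminus\R$, let $\FF_\tau$ be the transversely
holomorphic flow on $S^3$ defined by $\omega^a$ with $a=1/(1+\tau)$. By
\cite[Section~4]{gego16}, its Bott invariant is
\[ \frac{-4\pi^2}{a(1-a)}=-4\pi^2(2+\tau+\tau^{-1}).\]

\begin{prop}
\label{prop:spiral}
There is an orientation-preserving bi-Lipschitz homeomorphism of $S^3$
that sends $\FF_\tau$ to $\FF_{-\overline{\tau}}$ as a cooriented
foliation. For $\re\tau\neq0$ the two Bott invariants are different.
\end{prop}

\begin{proof}
Write $\tau=u+\rmi v$ and $\kappa=2u/v$. The spiral map
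$z\mapsto z|z|^{\rmi\kappa}$ of $\C$ has Lipschitz constant at most
$1+|\kappa|$, and so does its inverse $z\mapsto z|z|^{-\rmi\kappa}$.
Hence
\[ \Phi(z_1,z_2)=\bigl(z_1|z_1|^{-\rmi\kappa},
z_2|z_2|^{\rmi\kappa}\bigr)\]
is an orientation-preserving bi-Lipschitz homeomorphism of~$S^3$. It
fixes the two closed leaves in $\{z_1z_2=0\}$. On their complement,
$w_\tau=\log z_2-\tau\log z_1$ is a local transverse holomorphic
coordinate for~$\FF_\tau$. With $-\overline{\tau}=\tau-2u$ we compute
\[ w_{-\overline{\tau}}\circ\Phi
=w_\tau+\rmi\kappa\bigl(\log|z_2|-u\log|z_1|+v\arg z_1\bigr)
=w_\tau+\rmi\kappa\re w_\tau.\]
So $\Phi$ maps leaves to leaves and preserves the coorientation. The Bott
invariants differ by $8\pi^2u\,(1+|\tau|^{-2})$.
\end{proof}

As $\tau$ approaches $\rmi$, the bi-Lipschitz constant tends to~$1$, and
both foliations come from taut contact circles. So
Corollary~\ref{cor:tcc} also fails for bi-Lipschitz maps.

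\subsection{Everywhere differentiable maps}
The spiral maps are not differentiable at the origin, and the preceding
example leaves the imaginary part of the Bott invariant unchanged. The
next example shows that neither feature is essential. It relies on the
description of a saddle-node by sectorial first integrals, as in the work
of Martinet and Ramis~\cite{mara82}. For $\lambda\in\C$, let
$\EE_\lambda$ be the foliation of $\C^2\setminus\{0\}$ generated by
\[ x^2\partial_x+\bigl((1+\lambda x)y+x\bigr)\partial_y.\]
Its Baum--Bott index is
\[ \BB(\EE_\lambda)=\operatorname*{Res}_{x=0}
\frac{(1+(\lambda+2)x)^2}{x^2(1+\lambda x)}=4+\lambda.\]

\begin{prop}
\label{prop:euler}
There is an open spherical shell $M$ about $0\in\C^2$ with the following
property. For every sufficiently small $\lambda\in\C$ there is an
everywhere differentiable bi-Lipschitz embedding
$\Phi\co M\to\C^2\setminus\{0\}$, homotopic to the inclusion, that pulls
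back $\EE_\lambda$ to $\EE_0$ as a cooriented foliation. On the generator
of $H_3(M)$, the class $\Phi^*\Bott(\EE_\lambda)-\Bott(\EE_0)$ takes the
value $-4\pi^2\lambda$.
\end{prop}

\begin{proof}
Put $u=1/x$. On the sectors
\[ V_+=\{-\pi/4<\arg u<5\pi/4\},\qquad V_-=\{-5\pi/4<\arg u<\pi/4\}\]
the foliation $\EE_\lambda$, $|\lambda|<1/2$, has the first integrals
\[ I_\pm^\lambda=\frac{\Gamma(1-\lambda)}{2\pi\rmi}
\Bigl(u^\lambda\rme^uy+\int_{-\infty}^u s^{\lambda-1}\rme^s\,\rmd s\Bigr),\]
where the path of integration and the powers are taken in~$V_\pm$. The
sectors overlap around the positive and around the negative real axis. On
the right-hand overlap, Hankel's formula for $1/\Gamma$ gives
$I_-^\lambda=I_+^\lambda+1$. On the left-hand one we have
$I_+^\lambda=\rme^{2\pi\rmi\lambda}I_-^\lambda$. By the asymptotics of
the incomplete gamma function \cite[Chapter~4]{olve74}, the integral
equals $u^\lambda\rme^u\,O(1/|u|)$ for $u\to\infty$ in $V_\pm$, uniformly
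in~$\lambda$. So we can choose $\eps>0$ such that $|I_\pm^0|<1/4$ at all
points of $M=\{\eps<|(x,y)|<2\eps\}$ over the left-hand overlap.

Let $\chi$ be a smooth function equal to $1$ on $[0,1/4]$ and to $0$ on
$[1/2,\infty)$. For small $\lambda$, the maps
\[ \varphi_+(I)=I\,\rme^{2\pi\rmi\lambda\chi(|I|)},\qquad
\varphi_-(I)=\varphi_+(I-1)+1\]
are orientation-preserving diffeomorphisms of~$\C$. We want to solve
\begin{equation}
\label{eqn:euler}
I_\pm^\lambda\circ\Phi=\varphi_\pm\circ I_\pm^0
\quad\text{near $\{\pm\im u\geq0\}$}.
\end{equation}
By our choice of $\varphi_\pm$, the two equations are equivalent on
either overlap.

Choose a smooth $\C^2$-valued vector field $Z$ near $\overline{M}$ on
which the form $x^2\,\rmd y-(x+y)\,\rmd x$ takes the value~$1$, and which
is a multiple of $\partial_x$ near $\{x=0\}$. We look for a solution
$\Phi(p)=p+s(\lambda,p)Z(p)$, with $s$ complex-valued, continuous
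in~$\lambda$, and zero for $\lambda=0$. Outside any given neighbourhood
of $\{x=0\}$, the implicit function theorem provides a unique such
solution for small~$\lambda$, and $s=O(|\lambda|)$ in the $C^1$-norm.

Near $\{x=0\}$ we have $|y|>\eps/2$, and we write
$\Phi(x,y)=(1/\tilde{u},y)$. There
\[ \log I_\pm^\lambda=u+\lambda\log u+r_\pm(\lambda,u,y),\qquad
r_\pm=\log\frac{\Gamma(1-\lambda)\,y}{2\pi\rmi}+O(1/|u|),\]
with $r_\pm$ holomorphic. Moreover,
$\varphi_\pm(\rme^w)=\rme^{w+\psi_\pm(w)}$, where $\psi_\pm$ is
$2\pi\rmi$-periodic and $O(|\lambda|)$ in the $C^1$-norm on~$\C$. So
(\ref{eqn:euler}) becomes
\[ \tilde{u}=u+\psi_\pm\bigl(u+r_\pm(0,u,y)\bigr)-\lambda\log\tilde{u}
+r_\pm(0,u,y)-r_\pm(\lambda,\tilde{u},y).\]
On slightly smaller sectors, Cauchy's estimates show that the first and
second derivatives of $r_\pm$ are bounded, and that those involving
$\partial_u$ are $O(|u|^{-2})$. For $|u|$ large and a suitable
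constant~$C$, the right-hand side is therefore a contraction of the disc
$|\tilde{u}-u|\leq C|\lambda|\log|u|$. Its fixed point is the required
solution. Differentiating the equation gives
\[ |\rmd\tilde{u}-\rmd u|=O(|\lambda|)\,(|\rmd u|+|\rmd y|).\]
For $\tilde{x}=1/\tilde{u}$ these estimates become
\[ \tilde{x}-x=O\bigl(|\lambda|\,|x|^2\log(1/|x|)\bigr),\qquad
|\rmd\tilde{x}-\rmd x|=O(|\lambda|)\,(|\rmd x|+|\rmd y|).\]

By uniqueness, the local solutions fit together. The first estimate shows
that $\Phi$ extends over the leaf $\{x=0\}$ as the identity, and that it
is differentiable there, with differential the identity. The differential
of $\Phi-\mathrm{id}$ is $O(|\lambda|)$ on all of~$M$. So for small
$\lambda$ the map $\Phi$ is a bi-Lipschitz embedding close to the
inclusion. By (\ref{eqn:euler}) it respects the cooriented foliations.
The last statement follows from $\BB(\EE_\lambda)=4+\lambda$.
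\end{proof}

\begin{rem}
These examples do not decide whether, on \emph{closed} manifolds, the
imaginary part of the Bott class is a bi-Lipschitz invariant.
\end{rem}

\subsection{Higher codimension}
For a transversely holomorphic flow of complex codimension $q$ on a
closed, oriented manifold, defined by a $q$-form $\omega$ with
$\rmd\omega=\alpha\wedge\omega$, the Bott invariant is
$\int\alpha\wedge(\rmd\alpha)^q$. Corollary~\ref{cor:GB} does not extend
to this setting, even for purely imaginary~$\alpha$.

\begin{ex}
\label{ex:codim}
Wang and Du~\cite[Example~3.2]{wadu14} showed that the complete
intersection threefolds of multidegrees $(70,16,16,14,7,6)$ and
$(56,49,8,6,5,4,4)$ are diffeomorphic. They have the same degree~$d$, and
their canonical bundles are $\mathcal{O}(k)$ with $k=119$ and $k=121$,
respectively. The hyperplane class generates the second integral
cohomology, so the unit circle bundles of $\mathcal{O}(1)$ are
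diffeomorphic as foliated manifolds. We obtain two transverse holomorphic
structures on one foliation by circles. After conjugating one of them if
necessary, they induce the same coorientation.

Let $\omega$ be the pull-back of the tautological $3$-form on the
canonical bundle under the map $v\mapsto v^{\otimes k}$. Then
$\rmd\omega=\rmi k\vartheta\wedge\omega$, where $\vartheta$ is the real
connection form of the Chern connection. So the Bott invariants have
modulus $(2\pi k)^4d$, and they are different.
\end{ex}

\end{document}
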